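# Global phase synchronization in an open array of nonlocally coupled oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Experiments on a line of convective cells have related stationary antiphase clusters to a nonlocal coupling with time-varying links. We study the phase model proposed for that system, for identical oscillators with sinusoidal coupling. We prove that an open array with uniform links has only one stable state, the fully synchronized one, for every size and every interaction range. In graph terms, every power of a path is globally synchronizing. The result extends to nearly flat couplings and to irregular arrays, including random geometric graphs on a segment within a constant factor of their connectivity threshold. It fails for a coupling that decreases with distance on two separate scales. As a consequence, an array that alternates quickly between two ranges can sustain two clusters separated by a pinned wall, although each range synchronizes it when held fixed.

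## 1. Introduction

Many extended systems in physics, chemistry and biology behave as ensembles of self-sustained oscillators. When the coupling is weak, each unit can be described by its phase [Kuramoto, 1984]. The ensemble may then lock as a whole or split into clusters, and the outcome depends on which units interact.

Miranda & Burguete [2009] observed such a splitting in a fluid layer heated along a line. From the antiphase correlations between convective cells they identified two stationary clusters, estimated an interaction range of four or five cells, and found links that change in time. They proposed a phase equation with a banded adjacency matrix modulated in time, their Eq. (7), and suggested that nonlocal coupling could explain transitions of this kind. The equation itself was not analyzed.

A network of identical oscillators is called *globally synchronizing* if almost every initial condition leads to complete synchronization. The known results can be sorted by interaction range.

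For local coupling, chains and all other trees have this property [Sarlette & Sepulchre, 2009]. For nearly global coupling, successive bounds on the minimum degree [Ling *et al.*, 2019; Kassabov *et al.*, 2021] have recently led to the sharp fraction $0.6929\ldots$ [Huang, 2026, who reports an independent determination by O'Keeffe]. Good expanders also synchronize [Abdalla *et al.*, 2022], as do random geometric graphs on spheres of high dimension [Abdalla *et al.*, 2024].

For nonlocal coupling in one dimension, the best-known results are negative. A ring with $k$ neighbors on each side has stable twisted states when $k/N$ is below about $0.34$ [Wiley *et al.*, 2006]. Such states also occur in random geometric graphs on a circle [De Vita *et al.*, 2024].

The work closest to ours uses the structure of the graph. Connected threshold and quasi-threshold graphs are globally synchronizing [Wu & Brandes, 2025a,b]. Nonnegative couplings of rank-width one with connected support have no nonsynchronized local minima of the energy [Wu, 2026]. In the unweighted case these are the distance-hereditary graphs.

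None of these criteria covers a long open array of range $k\ge2$. Its degree is a vanishing fraction of $N$, and it is a poor expander. It is not distance-hereditary once $N\ge k+3$, because sites $1,2,k+2,k+3$ induce a path of length three whose ends have a common neighbor.

The aim of this paper is to settle this case and to find out what a time-varying topology adds. Theorem 1 establishes global synchronization for all $N$ and $k$. Theorem 2 treats irregular positions. Theorem 3 constructs stable clusters from a varying range.

## 2. The Phase Problem

Consider $N$ oscillators of frequency $\omega$, with symmetric link weights $a_{pq}\ge0$. To represent antiphase order, we take the interaction to be repulsive at odd distances and attractive at even distances:

$$\dot\phi_p=\omega+\sum_q(-1)^{q-p}a_{pq}\sin(\phi_q-\phi_p).$$

This is our specialization of the equation of Miranda & Burguete. The substitution $\phi_p=\omega t+\pi p+\theta_p$ gives the Kuramoto model

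$$\dot\theta_p=\sum_q a_{pq}\sin(\theta_q-\theta_p)=-\frac{\partial E}{\partial\theta_p},\qquad E=\sum_{p<q}a_{pq}\left[1-\cos(\theta_q-\theta_p)\right].\tag{1}$$

A state is *synchronized* if all $\theta_p$ agree modulo $2\pi$. In the original variables this is perfect antiphase order. The diagonal entries $a_{pp}$ do not affect Eq. (1), so we may choose them freely.

We define the local field and its longitudinal component by

$$z_p=e^{i\theta_p},\qquad h_p=\sum_q a_{pq}z_q,\qquad \lambda_p=\sum_q a_{pq}\cos(\theta_q-\theta_p).$$

At an equilibrium $h_p=\lambda_pz_p$. The Hessian of $E$ is

$$\mathcal H(v)=\sum_{p<q}a_{pq}\cos(\theta_q-\theta_p)(v_q-v_p)^2=\sum_p\lambda_pv_p^2-\sum_{p,q}a_{pq}\cos(\theta_q-\theta_p)v_pv_q.\tag{2}$$

We call an equilibrium *weakly stable* if $\mathcal H\ge0$. This includes every local minimum of $E$. We call the network *benign* if every weakly stable equilibrium is synchronized.

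A benign network is globally synchronizing. Indeed, every orbit of an analytic gradient flow on a torus converges, and the orbits that converge to equilibria with a negative Hessian eigenvalue fill a set of measure zero [Geshkovski *et al.*, 2025, Lemma A.1].

We use the stability condition in two ways. The first shows that the local field cannot be weak throughout a group of mutually linked oscillators. It uses a weighted form of the trial vectors $\cos\theta$ and $\sin\theta$, which are familiar from dense networks [Ling *et al.*, 2019].

**Lemma 1.** *Let $\theta$ be weakly stable, and suppose that $a_{pq}\ge\beta>0$ for all $p,q$ in a set $I$, including $p=q$. Then $\lambda_p\ge\beta$ on $I$, and*

$$\sum_{p\in I}\frac1{\lambda_p}\le\frac2\beta.\tag{3}$$

*Proof.* Displacing the single site $p$ in Eq. (2) gives $\lambda_p\ge a_{pp}$. Call the sum in Eq. (3) $\Sigma$. Apply Eq. (2) to $v_p=\cos\theta_p/\lambda_p$ and to $v_p=\sin\theta_p/\lambda_p$, both set to zero outside $I$. Adding the two inequalities gives

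$$\Sigma\ge\sum_{p,q\in I}a_{pq}\frac{\cos^2(\theta_q-\theta_p)}{\lambda_p\lambda_q}\ge\frac\beta2\left(\Sigma^2+\Big|\sum_{p\in I}\frac{z_p^2}{\lambda_p}\Big|^2\right)\ge\frac\beta2\,\Sigma^2.\qquad\square$$

The second use is global. We unwrap the phases into real numbers and rescale them all together. This resembles the scaling argument of Derrick [1964], applied to the phase instead of the space variable.

**Lemma 2.** *Let $\theta$ be a weakly stable equilibrium of a connected network. Suppose that real representatives of the phases can be chosen with $|\theta_q-\theta_p|\le22/5$ whenever $a_{pq}>0$. Then $\theta$ is synchronized.*

*Proof.* Put $t_{pq}=\theta_q-\theta_p$. Along the direction $v=\theta$, the first derivative of $E$ vanishes and the second is nonnegative:

$$\sum_{p<q}a_{pq}\,t_{pq}\sin t_{pq}=0,\qquad\sum_{p<q}a_{pq}\,t_{pq}^2\cos t_{pq}\ge0.$$

With $f(t)=\sin t-t\cos t$, it follows that $\sum_{p<q}a_{pq}\,t_{pq}f(t_{pq})\le0$.

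The function $f$ is odd and $f'(t)=t\sin t$. It therefore increases on $[0,\pi]$ and decreases on $[\pi,2\pi]$. Since $f(4.4)>0.39$, we have $tf(t)>0$ for $0<|t|\le4.4$. Hence $t_{pq}=0$ on every link. $\square$

The constant in Lemma 2 is well above $\pi$. This margin is essential, because Eq. (3) will only limit the phase change along a link to about $4$.

## 3. Global Synchronization Scenario for a Fixed Topology

We can now state the main result.

**Theorem 1.** *Let $N\ge2$, $k\ge1$ and $\beta>0$. Suppose that $a_{pq}\ge\beta$ for $|p-q|\le k$, that $a_{pq}=0$ for $|p-q|>k$, and that*

$$\sum_q|a_{p+1,q}-a_{pq}|\le\tfrac{11}5\,\beta\qquad(1\le p<N).\tag{4}$$

*Then the array is benign, and hence globally synchronizing. This applies to the uniform array $a_{pq}=\mathbf 1_{|p-q|\le k}$ for all $N$ and $k$. It also applies to every coupling $a_{pq}=J_{|p-q|}$ of range $k$ with*

$$J_1\ge J_2\ge\dots\ge J_k\ge\tfrac{10}{11}J_1>0.$$

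For the last statement, choose $J_0=J_1$ and $\beta=J_k$. The left side of Eq. (4) is then at most $2J_1\le\frac{11}5\beta$.

The idea of the proof is as follows. In the uniform array, passing from one site to the next replaces at most one neighbor by another, so the local field changes by at most $2$. Its direction turns by roughly $2/\lambda_p$ at most, and Eq. (3) limits the total turn across a link to roughly $4$. Since individual steps need not be small, an exact version requires an inequality between chords and arcs.

**Lemma 3.** *Let $w_0,\dots,w_n>0$ have sum at most $W=11/5$. If $\xi_1,\dots,\xi_n\in[0,\pi/2]$ satisfy*

$$\sin\xi_p\le\frac{2w_{p-1}w_p}{w_{p-1}+w_p},$$

*then $\sum_p\xi_p\le W$.*

*Proof.* Let $\xi=\xi_m$ be the largest angle, which we may assume to be positive. Write $s=\sin\xi$ and $c=\cos\xi$. Set $w_{-1}=w_{n+1}=0$, and for $0\le p\le n+1$ define

$$\sigma_p=w_{p-1}+w_p,\qquad\tau_p=|w_p-w_{p-1}|.$$

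The harmonic mean of $w_{p-1}$ and $w_p$ equals $(\sigma_p-\tau_p^2/\sigma_p)/2$. Since $\sum_p\sigma_p\le2W$,

$$\sum_p\sin\xi_p\le W-\frac12\sum_{p=0}^{n+1}\frac{\tau_p^2}{\sigma_p}.$$

We have $\sigma_m\ge2s$. The sequence $w$ rises from zero to $w_{m-1}$ and falls from $w_m$ to zero, so $\sum_{p\ne m}\tau_p\ge\sigma_m\ge2s$. Also $\sum_{p\ne m}\sigma_p\le2(W-s)$. By the Cauchy–Schwarz inequality,

$$\sum_p\sin\xi_p\le W-\frac{s^2}{W-s}.$$

Concavity of the sine gives $\xi_p\le(\xi/s)\sin\xi_p$. It therefore suffices to prove

$$1-\frac s\xi\le\frac{s^2}{W(W-s)}.\tag{5}$$

Put $y=\xi^2<5/2$. Taylor's bounds give

$$1-\frac s\xi\le\frac y6-\frac{y^2}{120}+\frac{y^3}{5040}\le\frac38\Big(\frac y2-\frac{y^2}{24}\Big)\le\frac38(1-c)=\frac{3s^2}{8(1+c)}.$$

The second inequality amounts to $7y/960+y^2/5040\le1/48$, which holds for $0\le y\le5/2$. Finally, $s+c\ge1$ gives

$$1+c-\tfrac38W(W-s)=c+0.825\,s-0.815>0,$$

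and Eq. (5) follows. $\square$

*Proof of Theorem 1.* Rescale so that $\beta=1$, and let $\theta$ be weakly stable. Unwrap the phases from left to right, choosing $d_p=\theta_p-\theta_{p-1}\in(-\pi,\pi]$.

By Lemma 1, $h_p=\lambda_pz_p$ with $\lambda_p>0$. By Eq. (4), $|h_p-h_{p-1}|\le W$. On the other hand,

$$|h_p-h_{p-1}|^2=(\lambda_p+\lambda_{p-1})^2\sin^2\frac{d_p}2+(\lambda_p-\lambda_{p-1})^2\cos^2\frac{d_p}2.$$

With $w_p=W/(2\lambda_p)$, we obtain

$$\sin\frac{|d_p|}2\le\frac W{\lambda_{p-1}+\lambda_p}=\frac{2w_{p-1}w_p}{w_{p-1}+w_p}.$$

Take any link $p<q$. The sites $p,\dots,q$ are mutually linked, so Lemma 1 gives $w_p+\dots+w_q\le W$. Lemma 3 then yields

$$|\theta_q-\theta_p|\le\sum_{j=p+1}^q|d_j|\le2W=\frac{22}5.$$

By Lemma 2 the state is synchronized. $\square$

The open ends are used only to unwrap the phases. On a uniformly coupled ring with $N\ge2k+1$, the same proof shows that a weakly stable state is synchronized whenever the increments $d_p$ sum to zero. Thus every other weakly stable state of the ring has nonzero winding number.

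In a real array the cells are not exactly equally spaced. We therefore place the oscillators at points $x_1\le\dots\le x_N$ of a segment $[0,X]$, with $X\ge1$. We set $a_{pq}=1$ if $|x_p-x_q|\le1$, and $a_{pq}=0$ otherwise. Let $n(I)$ be the number of oscillators in an interval $I$.

**Theorem 2.** *Suppose that for every closed unit interval $J\subset[0,X]$ there is a density $\rho=\rho_J>0$ such that*

$$\big|n(I)-\rho|I|\big|\le10^{-6}\rho\tag{6}$$

*for every interval $I\subset[0,X]\cap(J+[-1,1])$ of length at most one. Then the array is benign.*

*In particular, there is an absolute constant $C$ such that $N$ independent uniform points with $N/X\ge C\ln N$ give a benign array with probability tending to one as $N\to\infty$.*

*Proof.* Equation (6) implies that the network is connected. Let $\theta$ be weakly stable and put $\delta=10^{-3}$. Extend the local field to all positions by

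$$h(x)=\sum_{q:\,|x_q-x|\le1}z_q.$$

Fix $J$. By Eq. (6),

$$|h(x)-h(y)|\le2\rho\,(|x-y|+\delta^2)\qquad(x,y\in J).\tag{7}$$

Divide $J$ into $1/\delta$ disjoint cells of length $\delta$. Let $\mu_c$ be the maximum of $|h|/\rho$ on the closure of cell $c$. Each cell holds at least $\rho\delta(1-\delta)$ oscillators, and all oscillators in $J$ are mutually linked. Lemma 1 therefore gives

$$\sum_c\frac\delta{\mu_c}\le\frac2{1-\delta}<2.003.\tag{8}$$

Let $\mu_*$ be the smallest $\mu_c$. Number the cells $j=0,1,\dots$ in order of distance from a cell that attains it. By Eq. (7), cell $j$ has $\mu_c\le\mu_*+2\delta^2+2j\delta$. Comparing Eq. (8) with an integral,

$$\frac12\ln\Big(1+\frac2{\mu_*+2\delta^2}\Big)<2.003,$$

so $\mu_*>0.03$.

On a closed cell, the values of $h/\rho$ form a set of diameter at most $r=2\delta(1+\delta)$. This set contains a point of modulus $\mu_c$, so its convex hull stays at distance at least $\mu_c-r>0$ from the origin. The argument of $h$ therefore varies on the cell by at most

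$$\frac r{\mu_c-r}\le1.072\,\frac r{\mu_c}.$$

Now unwrap the argument of the step function $h$ along the whole segment, taking the principal value at each jump. By Eq. (8), the unwrapped values at any two points of $J$ differ by at most $1.072\times2.002\times2.003<4.4$. Their values at the points $x_p$ are real representatives of the phases $\theta_p$. Every link lies in some $J$, so Lemma 2 applies.

For random points, take $\rho=N/X$ and a grid of mesh between $\delta^2/8$ and $\delta^2/4$. There are $O(N)$ grid intervals of length at most two. By Bernstein's inequality, the count in any one of them deviates from its mean by more than $\delta^2\rho/2$ with probability at most $2e^{-c_0\rho}$, for an absolute constant $c_0>0$. For large $C$, a union bound excludes all these deviations. Approximating $I$ from inside and outside by grid intervals gives Eq. (6). $\square$

The order $\ln N$ cannot be lowered. The largest gap between the random points is asymptotic to $(X/N)\ln N$, so the array is disconnected with high probability when $N/X\le(1-\eta)\ln N$ for a fixed $\eta>0$.

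## 4. Time-Varying Interaction Range

We now let the links change in time. Let $a_{pq}(t)=G_{pq}(t/T)$, where $G$ is symmetric, bounded, piecewise continuous and of period one. Denote its mean by $\bar a$ and the corresponding energy by $\bar E$. All states are taken modulo a common rotation.

Replacing rapidly switching links by their mean is standard [Belykh *et al.*, 2004; Stilwell *et al.*, 2006]. We record the form that we need.

**Lemma 4.** *(a) If $\bar a$ is connected and benign, the fraction of initial conditions that synchronize tends to one as $T\to0$.*

*(b) An equilibrium of $\bar E$ with positive definite Hessian continues, for small $T$, to an asymptotically stable $T$-periodic solution.*

*Proof.* The period map has the form $\Phi_T(\theta)=\theta+T\Psi(\theta,T)$. Here $\Psi$ is smooth, including at $T=0$, and $\Psi(\theta,0)=-\nabla\bar E(\theta)$. The implicit function theorem continues a nondegenerate zero of $\Psi$. At this fixed point $D\Phi_T=\mathrm{Id}-T\nabla^2\bar E+O(T^2)$, which proves (b).

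The synchronized state is fixed for every $T$. The same expansion shows that $\Phi_T$ contracts a small ball around it, with radius independent of small $T$. For almost every $\theta$, the averaged orbit enters the interior of this ball at some time $t$. The iterates $\Phi_T^{\lfloor t/T\rfloor}(\theta)$ converge to the averaged orbit as $T\to0$, so $\theta$ synchronizes for all small $T$. Dominated convergence gives (a). $\square$

Together with Theorem 1, this shows that fast blinking cannot sustain clusters on an appreciable set of initial conditions when all links of the band are active for the same fraction of the time. Changing the range has a different effect.

**Theorem 3.** *There are constants $b\in(0.26,0.28)$ and $K_0$ with the following properties, for every $K\ge K_0$ and every $N\ge4K+1$.*

*(a) The coupling*

$$a_{pq}=\mathbf 1_{|p-q|=1}+\epsilon\,\mathbf 1_{|p-q|\le K},\qquad\epsilon=\frac b{2K},\tag{9}$$

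*which is nonincreasing with distance, has a nonsynchronized equilibrium whose Hessian is positive definite modulo rotation. This state consists of two clusters separated by a wall of width independent of $K$ and $N$, across which the phase advances by $2\pi$.*

*(b) Let the array be uniform with range $K$ for a fraction $b/(2K+b)$ of each period, and uniform with range one for the rest. For all sufficiently small $T$, there is an asymptotically stable periodic state close to the state in (a).*

Both arrays in (b) are globally synchronizing by Theorem 1. It is known that a varying network can destabilize synchrony in other oscillator models [Lucas *et al.*, 2018]. Here the synchronized state stays stable, and a second attractor appears.

The wall is a lattice-pinned kink of Frenkel–Kontorova type [Braun & Kivshar, 2004]. The weak long links act on it as an external field of strength $b$. Since our nearest-neighbor force is sinusoidal, we construct the kink directly.

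**Lemma 5.** *For some $b\in(0.26,0.28)$ there is an increasing sequence $(\psi_j)_{j\in\mathbb Z}$, with $\psi_0=3\pi/4$ and $\psi_{1-j}=2\pi-\psi_j$, such that*

$$\sin(\psi_{j+1}-\psi_j)-\sin(\psi_j-\psi_{j-1})=b\sin\psi_j.\tag{10}$$

*It tends exponentially to $0$ on the left and to $2\pi$ on the right. Moreover, the form*

$$B(v)=\sum_{j=-6}^{6}\cos(\psi_{j+1}-\psi_j)(v_{j+1}-v_j)^2+b\sum_{j=-6}^{7}\cos\psi_j\;v_j^2$$

*is positive definite.*

*Proof.* Write $u_n=\psi_{-n}$ and $s_n=\sin(u_{n-1}-u_n)$. By the reflection symmetry, it is enough to solve

$$s_{n+1}=s_n-b\sin u_n,\qquad u_{n+1}=u_n-\arcsin s_{n+1},\qquad s_0=1,\quad u_0=\frac{3\pi}4.$$

Direct evaluation gives the following values, rounded to three decimals.

| $n$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $s_n$ at $b=0.26$ | 0.816 | 0.560 | 0.372 | 0.265 | 0.224 | |
| $u_n$ at $b=0.26$ | 1.401 | 0.807 | 0.426 | 0.158 | −0.067 | |
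| $s_n$ at $b=0.28$ | 0.802 | 0.525 | 0.310 | 0.162 | 0.055 | −0.038 |
| $u_n$ at $b=0.28$ | 1.426 | 0.873 | 0.557 | 0.394 | 0.339 | 0.378 |

Say that $b$ *overshoots* if, for some $n$, $u_n<0$ and $s_1,\dots,s_n>0$. Say that it *undershoots* if, for some $n$, $s_n<0$ and $u_0,\dots,u_n>0$. These conditions are open and mutually exclusive. By the table, $0.26$ overshoots and $0.28$ undershoots, so some intermediate $b$ does neither.

For this $b$, all $u_n$ and $s_n$ are positive. Indeed, if the first nonpositive value were exactly zero, the next step would give an overshoot or an undershoot.

The sequence $u_n$ thus decreases to a limit. Hence $s_n\to0$, and the recursion forces the limit to be zero. For $n\ge1$ we have $u_n<\pi/2$, and so

$$u_{n-1}-u_n\ge s_n\ge b\sin u_n\ge\frac{2b}\pi u_n.$$

This proves exponential decay.

It remains to examine $B$. The central bond has angle $\pi/2$ and contributes nothing. The form therefore splits into two copies of

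$$\sum_{n=1}^6c_n(v_n-v_{n-1})^2+\sum_{n=0}^6m_nv_n^2,\qquad c_n=\sqrt{1-s_n^2},\quad m_n=b\cos u_n.$$

For $1\le n\le3$, the recursion shows that $s_n$ decreases and $u_n$ increases with $b$, because $u_1,u_2\in(0,\pi/2)$. Both sequences decrease with $n$. The table then gives

$$c_1\ge0.57,\qquad c_2\ge0.82,\qquad c_n\ge0.92\ \ (n\ge3),$$

$$m_0\ge-0.198,\qquad m_1\ge0.037,\qquad m_n\ge0.16\ \ (n\ge2).$$

Complete squares successively in $v_6,\dots,v_1$. The pivots are $c_n+\kappa_n$, and the remainder is $\kappa_0v_0^2$, where

$$\kappa_6=m_6,\qquad\kappa_{n-1}=m_{n-1}+\frac{c_n\kappa_n}{c_n+\kappa_n}.$$

The right side increases with each of its arguments. Lower bounds for $\kappa_6,\dots,\kappa_1$ are therefore

$$0.16,\quad0.296,\quad0.383,\quad0.43,\quad0.45,\quad0.327.$$

Finally, $\kappa_0\ge-0.198+0.207>0$. $\square$

*Proof of Theorem 3.* Label the sites so that they include $-2K,\dots,2K$, and restrict $\psi$ to the array. All constants below are independent of $K$ and $N$. Normalize displacements by $\sum_{|j|\le K}v_j=0$, and define

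$$\|v\|^2=\sum_j(v_{j+1}-v_j)^2+\epsilon\sum_{0<q-p\le K}(v_q-v_p)^2.$$

We call the terms of the second sum *long links*.

On a block of $K+1$ consecutive sites, the long links contribute $\epsilon(K+1)\sum(v_j-\bar v)^2$, where $\bar v$ is the mean over the block. Here $\epsilon(K+1)\ge b/2$. Using one block for the first bound below, and a bounded chain of half-overlapping blocks for the second, we get

$$|v_q-v_p|\le C\|v\|\quad(|p-q|\le K),\qquad\sum_{|j|\le2K}v_j^2\le C\|v\|^2.\tag{11}$$

By the Cauchy–Schwarz inequality, it follows that for $|p|\le K$,

$$\begin{aligned}\epsilon\sum_{|q-p|\le K}(v_p-v_q)&=bv_p+O(K^{-1/2}\|v\|),\\ \epsilon\sum_{|q-p|\le K}(v_p-v_q)^2&=bv_p^2+O(K^{-1/2}\|v\|^2).\end{aligned}\tag{12}$$

We first estimate the gradient of $E$ at $\psi$. The numbers $g_j=|e^{i\psi_j}-1|$ decay exponentially with $|j|$, and

$$\sin(\psi_q-\psi_p)=\sin\psi_q-\sin\psi_p+O(g_pg_q).$$

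By Eqs. (11) and (12), the contribution of the long links to $DE(\psi)v$ is

$$b\sum_{|p|\le K}v_p\sin\psi_p+O(K^{-1/2}\|v\|).$$

By summation by parts and Eq. (10), the nearest-neighbor bonds contribute the opposite of this sum, up to an exponentially small multiple of $\|v\|$. Hence

$$|DE(\psi)v|\le CK^{-1/2}\|v\|.\tag{13}$$

Next we estimate the Hessian. Call the sites $-6,\dots,7$ the *core*. For a core site $p$ we have $\cos(\psi_q-\psi_p)=\cos\psi_p+O(g_q)$. By Eqs. (11) and (12), its long links contribute

$$b\cos\psi_p\,v_p^2+O(K^{-1/2}\|v\|^2).$$

Long links with both ends in the core are counted twice here, but they contribute only $O(\|v\|^2/K)$. Thus the bonds inside the core and the long links touching it contribute $B(v)+O(K^{-1/2}\|v\|^2)$ to the Hessian. By Eq. (12) and Lemma 5, their contribution to $\|v\|^2$ is at most $CB(v)+O(K^{-1/2}\|v\|^2)$.

Every remaining bond or link has cosine at least $0.4$, since $u_n<0.56$ for $n\ge3$. For large $K$ we conclude that

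$$D^2E(\psi)[v,v]\ge\gamma\|v\|^2,\tag{14}$$

with a constant $\gamma>0$.

The first bound in Eq. (11) also gives

$$\big|D^2E(\psi+w)[v,v]-D^2E(\psi)[v,v]\big|\le C\|w\|\,\|v\|^2.$$

Thus $E$ is uniformly convex on a ball of fixed radius around $\psi$. By Eq. (13), for large $K$ it has an interior minimum $\psi+w$ with $\|w\|=O(K^{-1/2})$ and positive definite Hessian. By Eq. (11), the phase difference across every link is within $O(K^{-1/2})$ of that of $\psi$. In particular, the central difference is close to $\pi/2$, and the state is not synchronized. This proves (a).

In (b), the mean coupling is Eq. (9) multiplied by $2K/(2K+b)$. The claim follows from Lemma 4(b). $\square$

## 5. Discussion and Conclusions

An open array of identical, sinusoidally coupled oscillators with uniform links synchronizes from almost every initial condition, whatever its size and range. As far as we know, this was previously established only when the array is a nearest-neighbor chain or is close to all-to-all coupling. The proof also covers irregular arrays and gives the correct order of the density threshold for random points on a segment.

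These results sharpen the interpretation of the convective experiment. Within the model of Sec. 2, enlarging a fixed uniform band cannot produce stable clusters, whether the range is five cells or any other number. Fast blinking that treats all links of the band equally does not help. A range that varies in time can produce clusters, because its mean coupling has two length scales. This does not identify the mechanism in the fluid, where unequal frequencies, amplitude dynamics or a different coupling function may matter. We have also not estimated $K_0$, so Theorem 3 makes no claim for the measured range.

The constants $10/11$ and $10^{-6}$ are not optimized. Theorem 3 shows, however, that monotone decay of the coupling is not by itself sufficient. Two questions remain open here: whether every connected distance-threshold graph on a line is benign without a regularity assumption, and whether every decreasing log-concave coupling is benign.

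## References

Abdalla, P., Bandeira, A. S. & Invernizzi, C. [2024] "Guarantees for spontaneous synchronization on random geometric graphs," *SIAM J. Appl. Dyn. Syst.* **23**, 779–790.

Abdalla, P., Bandeira, A. S., Kassabov, M., Souza, V., Strogatz, S. H. & Townsend, A. [2022] "Expander graphs are globally synchronizing," arXiv:2210.12788.

Belykh, I. V., Belykh, V. N. & Hasler, M. [2004] "Blinking model and synchronization in small-world networks with a time-varying coupling," *Physica D* **195**, 188–206.

Braun, O. M. & Kivshar, Y. S. [2004] *The Frenkel–Kontorova Model* (Springer).

Derrick, G. H. [1964] "Comments on nonlinear wave equations as models for elementary particles," *J. Math. Phys.* **5**, 1252–1254.

De Vita, C., Fernández Bonder, J. & Groisman, P. [2024] "The energy landscape of the Kuramoto model in random geometric graphs in a circle," arXiv:2402.06744.

Geshkovski, B., Letrouit, C., Polyanskiy, Y. & Rigollet, P. [2025] "A mathematical perspective on transformers," *Bull. Amer. Math. Soc.* **62**, 427–479.

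Huang, T.-C. [2026] "A formally verified proof of the critical connectivity of Kuramoto networks," arXiv:2612.29420.

Kassabov, M., Strogatz, S. H. & Townsend, A. [2021] "Sufficiently dense Kuramoto networks are globally synchronizing," *Chaos* **31**, 073135.

Kuramoto, Y. [1984] *Chemical Oscillations, Waves, and Turbulence* (Springer).

Ling, S., Xu, R. & Bandeira, A. S. [2019] "On the landscape of synchronization networks: a perspective from nonconvex optimization," *SIAM J. Optim.* **29**, 1879–1907.

Lucas, M., Fanelli, D., Carletti, T. & Petit, J. [2018] "Desynchronization induced by time-varying network," arXiv:1802.06580.

Miranda, M. A. & Burguete, J. [2009] "Spatiotemporal phase synchronization in a large array of convective oscillators," arXiv:0911.1861.

Sarlette, A. & Sepulchre, R. [2009] "Synchronization on the circle," arXiv:0901.2408.

Stilwell, D. J., Bollt, E. M. & Roberson, D. G. [2006] "Sufficient conditions for fast switching synchronization in time-varying network topologies," *SIAM J. Appl. Dyn. Syst.* **5**, 140–156.

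Wiley, D. A., Strogatz, S. H. & Girvan, M. [2006] "The size of the sync basin," *Chaos* **16**, 015103.

Wu, H. [2026] "Simple cuts, simple landscapes: global synchronization and rank-width-one matrices," arXiv:2610.38670.

Wu, H. & Brandes, U. [2025a] "Global synchronization beyond dense graphs: the case of threshold graphs," arXiv:2511.12646.

Wu, H. & Brandes, U. [2025b] "Benign nonconvexity of synchronization landscape induced by graph skeletons," arXiv:2512.21935.
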